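\documentclass[11pt]{article}
\usepackage{amssymb, mathtools, amsthm, amsmath, stmaryrd}
\usepackage{enumerate}
\usepackage[numbers]{natbib}
\usepackage{parskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thme}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\twome}{2^{\omega}}
\newcommand{\twomel}{2^{<\omega}}
\newcommand{\zj}{\emptyset'}
\newcommand{\leqT}{\leq_T}
\newcommand{\geqT}{\geq_T}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\dom}{\mathrm{dom}}
\DeclarePairedDelimiter{\dbra}{\llbracket}{\rrbracket}

\title{Key agreement on the reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

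\begin{document}
\maketitle

\begin{abstract}
Barmpalias and Zhang proved that one-way functions exist when strings are replaced by reals and efficient computation by Turing computability. We show that public-key cryptography also exists in this setting. Two parties with independent random reals can agree in public, with probability close to 1, on a real that no probabilistic algorithm computes from their messages. We determine the oracles $w$ that break all such protocols, up to a logarithmic term: in terms of Kolmogorov complexity, the threshold is $K^w=2K^{\zj}$. This gives an analogue of the Impagliazzo--Rudich theorem, namely a c.e.\ oracle that breaks all key agreement but fails to invert a one-way injection. We also lower the known bound for the probabilistic inversion of partial one-way functions from $\emptyset''$ to $\zj$, which is optimal.
\end{abstract}

\section{Introduction}
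In a {\em key agreement protocol} two parties, who initially share no secret, use a public channel to obtain a common key that an eavesdropper cannot compute \cite{DH76, Merkle78}. This is the basic task of public-key cryptography. In computational complexity it is not known to be possible, even if one-way functions are assumed to exist. \citet{IR89} showed that black-box use of a one-way permutation is not enough, and \citet{BM17} showed that the quadratic advantage of Merkle's protocol is the best that a random oracle can give.

Levin \cite{LevinZF} transferred the notion of a one-way function to the {\em reals} (infinite binary sequences), where the adversary is an arbitrary probabilistic Turing machine. \citet{BZ24} constructed such a function. Later work obtained collision-resistance \cite{BZ25} and studied the oracles that are needed for inversion \cite{BWZ24}. This leaves two basic questions: does the analogy with cryptography extend to public keys, and if so, is public-key cryptography a stronger requirement than one-wayness?

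We answer both. Let $K^w$ be prefix-free complexity relative to $w$, and write $K'$ for $K^{\zj}$. An oracle {\em breaks} a protocol if, with positive probability, it computes the key from the messages.

\begin{thme}
There is a computable key agreement protocol on the reals, with success probability arbitrarily close to 1, which no probabilistic Turing machine breaks. Moreover, for every oracle $w$:
\begin{enumerate}[(i)]
\item if $w$ breaks this protocol then $K^w\leq 2K'+O(1)$
\item if $K^w\leq 2K'-8\log K'+O(1)$ then $w$ breaks every protocol.
\end{enumerate}
\end{thme}

Our protocol needs no interaction, and each party publishes a permutation of selected bits of its input, as in \cite{BZ24}. Clause (ii), which is the main technical result, applies to protocols with unlimited interaction. The factor 2 arises because the eavesdropper can only be misled when both parties hold exceptional inputs.

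One-way injections have a lower threshold. By \cite{BZ25, KMS12} they are all inverted by any $w$ with $K^w\leq K'+O(1)$, and the one-party case of our construction shows that this condition is necessary. This produces a one-way injection, as requested in \cite{BZ24} and \cite[Problem 1.5]{Open26}. Comparing the thresholds we obtain a separation in the spirit of \cite{IR89}.

\begin{thme}
There is a c.e.\ oracle which breaks every key agreement protocol, while some partial computable injection remains one-way relative to it.
\end{thme}

Finally we settle the threshold for general one-way functions. \citet{BWZ24} showed that $\zj$ inverts the total ones and $\emptyset''$ inverts the partial ones. We show that $\zj$ has a randomized inversion for all of them. So the function of \cite{BZ24} is complete: an oracle that inverts it inverts every one-way function. In summary:
\begin{center}
\begin{tabular}{ll}
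\hline
$w$ defeats all & condition on $w$\\
\hline
one-way functions & $w\geqT\zj$\\
one-way injections & $K^w\leq K'+O(1)$\\
key agreement protocols & $K^w\leq 2K'$, up to $O(\log K')$\\
\hline
\end{tabular}
\end{center}

Key agreement has been studied with Kolmogorov complexity by \citet{RZ19}. There the inputs are correlated strings and the key is random given the messages. Here the inputs are independent, the key is never random given the messages (almost surely), and its secrecy is purely computational.

In \S\ref{sec:ka} we define protocols and construct a secure one. In \S\ref{sec:attack} we give the attack on arbitrary protocols. In \S\ref{sec:inv} we compare key agreement with one-way functions, and \S\ref{sec:end} lists some remaining problems.

\section{Preliminaries}
We follow the notation of \cite{BZ24}. In particular:
\begin{itemize}
\item $\twome$ is the set of reals and $\twomel$ is the set of strings
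\item $\preceq$ is the prefix relation and $x\restr_n$ is the prefix of $x$ of length $n$
\item $\dbra{\sigma}$ is the cylinder of the reals that extend $\sigma$
\item $\mu$ is the uniform measure, and a class of measure $>0$ is {\em positive}.
\end{itemize}
Numbers and tuples are coded by strings, and logarithms have base 2.

\subsection{Computability and randomness}
Random means Martin-L\"of random. We refer to \cite{DH10} for background. The complexity $K^w$ is defined by a fixed universal prefix-free oracle machine $U$. Inequalities between complexities are meant to hold for all strings.

The {\em coding theorem} says that if a $w$-c.e.\ list of requests $(x,l)$ has finite weight $\sum 2^{-l}$, then $K^w(x)\leq l+O(1)$ for each request. In particular, if the sets $S_j$, $j\geq 1$, are uniformly $w$-c.e.\ and $|S_j|=O(h(j))$ for a computable $h$, then
\begin{equation}\label{eq:coding}
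x\in S_j\implies K^w(x)\leq \log h(j)+2\log j+O(1).
\end{equation}
We use the {\em density theorem} in the following form. In a countable product of finite probability spaces, an event of positive probability has conditional probability arbitrarily close to 1 in suitable cylinders.

In \S\ref{sec:inv} we also need three known results.
\begin{itemize}
\item {\em Low basis theorem} \cite{JS72}. Each nonempty $\Pi^0_1$ class in $\twome$ has a member $z$ with $z'\equiv_T\zj$.
\item {\em Pseudo-jump inversion} \cite{JS83}. If $D^z$ is c.e.\ in $z$ uniformly in $z$, there is a c.e.\ set $w$ with $w\oplus D^w\equiv_T\zj$.
\item {\em Miller--Yu theorem} \cite[Theorem 4.3]{MY08}. If $x$ is $z$-random and $y\leqT x$ is random, then $y$ is $z$-random.
\end{itemize}

\subsection{One-way functions}
A partial computable $f:\subseteq\twome\to\twome$ is given by a computable $\preceq$-monotone map $\hat f$ on strings. The value $f(x)$ is the limit of $\hat f(x\restr_t)$ when this limit is infinite. The restriction of $f$ to a $\Pi^0_2$ class is again partial computable \cite[Proposition 2.1]{BWZ24}.

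We call $f$ {\em random-preserving} if it maps the randoms in its domain to randoms. A {\em randomized inversion} of $f$ is a function $g$ with
\[
\mu\big(\{y\oplus r: f(g(y,r))=y\}\big)>0.
\]
\begin{defi}[\cite{LevinZF, BZ24, BZ25}]
A partial computable random-preserving $f$ with positive domain is {\em one-way relative to $w$} if it has no partial $w$-computable randomized inversion. It is {\em one-way} if this holds for $w=\emptyset$.
\end{defi}
A {\em shuffle} is a map $f(x)(i)=x(\xi(i))$ where $\xi$ is a computable injection on $\Nat$. Shuffles are total computable random-preserving surjections. There is a shuffle all of whose randomized inversions compute $\zj$ \cite[\S 3.2]{BZ24}.

\section{Key agreement}\label{sec:ka}
After the definitions in \S\ref{sec:def} we construct a secure protocol in \S\ref{sec:con}. In \S\ref{sec:prop} we show that two natural strengthenings of our definitions cannot be met, and prepare the tools for \S\ref{sec:attack}.

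\subsection{Protocols on the reals}\label{sec:def}
Alice and Bob hold independent uniformly distributed reals $a,b$. We write $\Pb,\Ex$ for probability and expectation. The parties take turns to send one bit.

\begin{defi}
A {\em protocol} consists of
\begin{itemize}
\item total computable {\em message maps} $M_A,M_B:\twome\times\twomel\to\{0,1\}$
\item partial computable {\em key maps} $\kappa_A,\kappa_B:\subseteq\twome\times\twome\to\twome$.
\end{itemize}
The {\em transcript} of the run $(a,b)$ is the real $T$ given by
\[
T(s):=\begin{cases} M_A(a,T\restr_s)&\text{if $s$ is even}\\ M_B(b,T\restr_s)&\text{if $s$ is odd.}\end{cases}
\]
The run is {\em successful} if $\kappa_A(a,T)$ and $\kappa_B(b,T)$ are defined and equal. Their common value $\kappa$ is the {\em key}. We require that the class $G$ of successful runs is positive.
\end{defi}
Totality of the message maps says that each turn takes finite time. A party that needs longer can send a code for `no message yet', which the eavesdropper sees.

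\begin{defi}
An oracle $w$ {\em breaks} a protocol if for some partial $w$-computable $g$, and a uniformly distributed $r$ independent of $(a,b)$,
\[
\Pb\big((a,b)\in G\ \wedge\ g(T,r)=\kappa\big)>0.
\]
The protocol is {\em secure} if no computable oracle breaks it.
\end{defi}

\subsection{Construction of a secure protocol}\label{sec:con}
Each bit of the key will be the conjunction of two rare events, one known to Alice and one to Bob. A party whose event did not occur knows the bit at once. A party whose event did occur waits for the other to disclose theirs, and this may never happen. The parties can afford the risk. The eavesdropper does not know which disclosures will come, so she has to guess infinitely often.

Accepting a small probability of waiting forever is a device from the probabilistic constructions of \citet{Kurtz81}; see also \cite{RS14, BWZ24}. We organize the waiting by {\em tickets}, some of which are eventually {\em revoked}.

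\begin{lem}\label{lem:tickets}
For each $c\geq 1$ there are a c.e.\ set $R$ and computable functions $\ell:\Nat\to\Nat-\{0\}$, $\pi:\Nat\to\twomel$ such that:
\begin{enumerate}[(i)]
\item $\sum_{n\notin R}2^{-\ell(n)}\leq 2^{-c}$
\item for each string $x$ there is $n\notin R$ with $\pi(n)=x$ and $\ell(n)=K'(x)+c$
\item $\ell(n)=1$ for infinitely many $n\in R$.
\end{enumerate}
\end{lem}
\begin{proof}
The relation $U^{\zj}(\sigma)=x$ is $\Sigma^0_2$. So there is a computable predicate $Q$ such that this relation holds iff $Q(\sigma,x,s)$ holds for all large $s$.

Let the odd numbers code the triples $n=(\sigma,x,t)$ and set $\pi(n):=x$, $\ell(n):=|\sigma|+c$. Put $n$ in $R$ unless
\[
\big(\forall s\geq t,\ Q(\sigma,x,s)\big)\ \wedge\ \big(t=0\ \vee\ \neg Q(\sigma,x,t-1)\big).
\]
The triples outside $R$ correspond bijectively to the halting programs of $U^{\zj}$, which gives (i), (ii). For (iii) put all even $n$ in $R$, with $\ell(n):=1$ and $\pi(n):=0$.
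\end{proof}

Fix $R,\ell,\pi$ as above and a computable enumeration $(n_i)$ of $R$ without repetitions. The next lemma refines the density argument of \cite[\S 3.2]{BZ24}. We use it with $e=2$ here and with $e=1$ in \S\ref{sec:sep}.

\begin{lem}\label{lem:predict}
Let $e\in\{1,2\}$. Let $z=(z_i)$ be a sequence of independent random strings, whose finite ranges and rational distributions are uniformly computable. For each $i$ let $Z_i$ be an event depending only on $z_i$, with $\Pb(Z_i)=2^{-e\ell(n_i)}$. Define the real $k(z)$ by
\[
k(z)(n)=1\iff \text{for some $i$, $n=n_i$ and $Z_i$ occurs.}
\]
If $g$ is partial $w$-computable and $\Pb(g(z,r)=k(z))>0$, where $r$ is uniform and independent of $z$, then $K^w\leq eK'+O(1)$.
\end{lem}
\begin{proof}
Let $H$ be the event $g(z,r)=k(z)$. By the density theorem there is a cylinder, fixing the $z_i$ with $i<s_0$ and a prefix of $r$, in which $H$ has conditional probability $>3/4$. All probabilities below are conditional on this cylinder.

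Let $C(n,s)$ be the event that within $s$ steps, and reading no $z_i$ with $i\geq s$, the machine for $g$ prints 0 at position $n$. The set
\[
V:=\{n:\ \exists s\geq s_0,\ \ n\notin\{n_0,\dots,n_{s-1}\}\ \wedge\ \Pb(C(n,s))>1/2\}
\]
is $w$-c.e. If $n\notin R$ then $k(z)(n)=0$ for all $z$, so $H\subseteq\bigcup_s C(n,s)$ and $n\in V$.

For $i\geq s_0$ let
\[
D_i:=C(n_i,i)-\bigcup_{s_0\leq i'<i}\big(C(n_{i'},i')\cap Z_{i'}\big).
\]
The events $D_i\cap Z_i$ are pairwise disjoint, and $D_i$ is independent of $Z_i$. Since $g$ errs on each of the removed events, $D_i\supseteq C(n_i,i)\cap H$.

If $n_i\in V$ then its witness $s$ is at most $i$. So $i\geq s_0$ and $\Pb(C(n_i,i))>1/2$, which gives $\Pb(D_i)>1/4$. Hence
\[
\frac14\sum_{n\in V\cap R}2^{-e\ell(n)}\leq\sum_{i\geq s_0}\Pb(D_i\cap Z_i)\leq 1.
\]
Together with Lemma \ref{lem:tickets}(i), this shows that the requests $(\pi(n),e\ell(n))$ for $n\in V$ have finite weight. The claim follows from the coding theorem, Lemma \ref{lem:tickets}(ii) and $\Nat-R\subseteq V$.
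\end{proof}

\begin{thm}\label{thm:ka}
For each $\varepsilon>0$ there are a shuffle $f$ and a protocol with transcript $f(a)\oplus f(b)$ and $\Pb(G)>1-\varepsilon$, such that every $w$ that breaks it satisfies $K^w\leq 2K'+O(1)$.
\end{thm}
\begin{proof}
Take $c$ with $2^{1-c}<\varepsilon$ in Lemma \ref{lem:tickets}. Split $\Nat$ into consecutive intervals of lengths $\ell(0),\ell(1),\dots$ and let $x[n]$ be the block of the real $x$ on the $n$th interval. Say that $x$ {\em holds ticket $n$} if $x[n]$ consists of zeros. Let
\[
f(x):=x[n_0]\,x[n_1]\,x[n_2]\cdots
\]
so that $f$ discloses the blocks of the revoked tickets. Alice sends $f(a)$ and Bob sends $f(b)$. Alice computes bit $n$ of her key as follows:
\begin{itemize}
\item if $a$ does not hold ticket $n$ she prints 0
\item otherwise she waits until $n$ enters $R$, reads $b[n]$ from $f(b)$, and prints 1 if $b$ holds ticket $n$ and 0 if not.
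\end{itemize}
Bob acts symmetrically. The run is successful iff neither party holds a ticket outside $R$, so $\Pb(G)\geq 1-2^{1-c}$.

Let $z_i:=(a[n_i],b[n_i])$ and let $Z_i$ be the event that both parties hold ticket $n_i$. Then $\Pb(Z_i)=2^{-2\ell(n_i)}$ and $T$ is uniformly computable from $z$. Each party's key equals $k(z)$ whenever it is defined. So Lemma \ref{lem:predict} applies with $e=2$.
\end{proof}

\begin{coro}\label{cor:high}
If $w$ breaks the protocol of Theorem \ref{thm:ka} then $w'\geqT\emptyset''$. In particular this protocol is secure.
\end{coro}
\begin{proof}
If the $i$th machine with oracle $\zj$ halts, its running time $t$ satisfies $K'(t)\leq 2\log(i+2)+O(1)$. So $K^w(t)\leq 4\log(i+2)+O(1)$. The oracle $w'$ computes the largest number that obeys this bound. Since it also computes $\zj$, it decides whether the machine halts.
\end{proof}

The usual passage to public-key encryption now applies. Alice publishes $f(a)$. To encrypt a real $x$, Bob sends $f(b)$ and the bitwise sum modulo 2 of $x$ and his key. Alice recovers $x$ whenever $(a,b)\in G$.

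If $x$ is uniformly distributed then this sum is uniform and independent of $(a,b)$, so the eavesdropper can simulate it with $r$. Hence any oracle that recovers $x$ with positive probability also computes $k(z)$ with positive probability, and satisfies $K^w\leq 2K'+O(1)$.

\subsection{Properties of protocols}\label{sec:prop}
Fix an arbitrary protocol. Let
\begin{itemize}
\item $A_s,B_s$ be the strings printed within $s$ steps by the machines for $\kappa_A(a,T)$ and $\kappa_B(b,T)$, which in this time read at most $T\restr_s$
\item $\FF_s$ be the finite algebra of events generated by $T\restr_s$.
\end{itemize}
The runs with a given value of $T\restr_s$ form a product of two clopen sets. So
\begin{equation}\label{eq:indep}
\text{$a$ and $b$ are conditionally independent given $\FF_s$.}
\end{equation}
For each string $u$ let $\alpha_s(u):=\Pb(u\preceq A_s\mid\FF_s)$, $\beta_s(u):=\Pb(u\preceq B_s\mid\FF_s)$ and
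\[
p_s(u):=\frac{\alpha_s(u)+\beta_s(u)}{2},\qquad \varphi_s(n):=\sum_{|u|=n}p_s(u)^2.
\]
These are rationals, computable from $T\restr_s$, and their expectations are computable rationals too. Let $\gamma_s(n)$ be the first string of length $n$ that maximizes $p_s$. This is the eavesdropper's best guess for $\kappa\restr_n$ at stage $s$.

Note that $p_s(u)\geq p_s(u0)+p_s(u1)$ and $\sum_{|u|=n}p_s(u)\leq 1$.

\begin{lem}\label{lem:basic}
The following hold.
\begin{enumerate}[(i)]
\item $p_s(u)$ and $\varphi_s(n)$ are submartingales in $s$, and $\lim_s\Ex\varphi_s(n)\geq\Pb(G)$.
\item $\varphi_s(n)\leq p_s(\gamma_s(n))$.
\item Given $\FF_s$, the probability that $A_s,B_s$ do not both extend $\gamma_s(n)$ is at most $2(1-p_s(\gamma_s(n)))$.
\item If $|u|=n\leq m$ then $\varphi_s(n)\geq\varphi_s(m)$ and
\[
\varphi_s(n)-\varphi_s(m)\geq p_s(u)\big(p_s(u)-p_s(\gamma_s(m))\big).
\]
\item If $u\preceq v$ then $\alpha_s(u)-\alpha_s(v)$ and $\beta_s(u)-\beta_s(v)$ are both at most $2(p_s(u)-p_s(v))$.
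\end{enumerate}
\end{lem}
\begin{proof}
The event $u\preceq A_s$ increases with $s$, so $\alpha_s(u)$ is a nonnegative submartingale. The same follows for $\beta_s(u)$, $p_s(u)$ and $p_s(u)^2$. By \eqref{eq:indep},
\[
\varphi_s(n)\geq\sum_{|u|=n}\alpha_s(u)\beta_s(u)=\Pb(A_s,B_s\text{ share a prefix of length $n$}\mid\FF_s).
\]
Taking expectations and limits gives (i).

Clause (ii) holds since $\sum_{|u|=n}p_s(u)\leq 1$, and (iii) is a union bound. For (iv), the sum of $p_s(v)^2$ over the $v\succeq u$ of length $m$ is at most $p_s(u)^2$, and also at most $p_s(u)p_s(\gamma_s(m))$. Use the second bound for $u$ and the first for all other strings of length $n$. For (v), the two differences are nonnegative and their sum is $2(p_s(u)-p_s(v))$.
\end{proof}

We can {\em localize} a protocol to any positive class $G_0\subseteq G$. By the density theorem there are $\sigma,\tau$ such that $G_0$ has relative measure $>0.999$ in $\dbra{\sigma}\times\dbra{\tau}$. Running the protocol on $(\sigma a,\tau b)$ gives a new protocol, in which a run comes from $G_0$ with probability $>0.999$.

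This shows why we allow a protocol to fail, and why security refers to recovery of the whole key.

\begin{prop}\label{prop:limits}
In every protocol:
\begin{enumerate}[(i)]
\item if $\Pb(G)=1$ then $\kappa\leqT T$ almost surely
\item for almost every successful run, $\kappa$ is not $T$-random.
\end{enumerate}
\end{prop}
\begin{proof}
For (i) compute $s_m$ with $\Ex\varphi_{s_m}(m)>1-2^{-m}$. By Lemma \ref{lem:basic}(ii), (iii), the guess $\gamma_{s_m}(m)$ is wrong with probability at most $2^{1-m}$. So almost surely all but finitely many of these guesses are prefixes of $\kappa$.

If (ii) fails, localize to the runs with a $T$-random key, and compute $s_m$ with $\Ex\varphi_{s_m}(m)>0.998$. Each guess $\gamma_{s_m}(m)$ is correct with probability $>0.99$. So with probability $\geq 0.99$ infinitely many are correct, and then $K^T(\kappa\restr_m)\leq 2\log m+O(1)$ for infinitely many $m$. Such a key is not $T$-random, which is a contradiction.
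\end{proof}

\section{Attacks on key agreement}\label{sec:attack}
We show that Theorem \ref{thm:ka} is optimal up to a logarithmic term.

\begin{thm}\label{thm:attack}
Suppose that $K^w\leq 2K'-8\log K'+O(1)$. Then in every protocol, $\kappa\leqT T\oplus w$ for almost every successful run. In particular $w$ breaks every protocol.
\end{thm}

If the conclusion fails we can localize to the successful runs with $\kappa\not\leqT T\oplus w$. So it suffices to prove:
\begin{equation}\label{eq:goal}
\parbox{0.8\textwidth}{if $\Pb(G)>0.999$, there is a partial $w$-computable $g$ such that with probability $\geq 0.8$ the run is successful and $g(T)=\kappa$.}
\end{equation}
We define $g$ in \S\ref{sec:blue} and bound its error in \S\ref{sec:conf}.

\subsection{Blueprint for the attack}\label{sec:blue}
With oracle $\zj$ the eavesdropper could wait until $p_s$ has settled on the strings of length $n$, and then guess. Oracle $w$ only gives her a list of candidate settling times. At precision $2^{-j}$ the list has $O(4^j/j^4)$ entries, and most of them may be false.

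She trusts each candidate until it is refuted. We will see that a false one misleads her with probability $O(j^2 4^{-j})$, because by \eqref{eq:indep} two rare events have to occur independently. So her total error is bounded by a tail of $\sum_j j^{-2}$.

{\bf Certificates.}
Let $\delta_j:=2^{-j}$ and
\[
\Phi(n,s):=\Ex\varphi_s(n)+\tfrac12\big(\Pb(|A_s|\geq n)+\Pb(|B_s|\geq n)\big).
\]
This is a computable rational in $[0,2]$. Each of its two summands is non-decreasing in $s$ and non-increasing in $n$. Let $\Phi(n):=\lim_s\Phi(n,s)$.

A pair $(n,t)$, whose {\em level} is $n$, is
\begin{itemize}
\item {\em $j$-valid at $s$} if $s\geq t$ and $\Phi(n,s)-\Phi(n,t)\leq\delta_j^4$
\item {\em $j$-true} if it is $j$-valid at all $s\geq t$.
\end{itemize}

\begin{lem}\label{lem:cert}
There are uniformly $w$-c.e.\ sets $V_j$ of pairs, $j\geq 1$, such that $|V_j|=O(4^j/j^4)$ and for each $m$ the set $V_j$ contains a $j$-true pair $(n,t)$ with
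\[
n\leq m\quad\text{and}\quad\Phi(n)\leq\Phi(m)+2\delta_j.
\]
\end{lem}
\begin{proof}
Given $j,n$, the oracle $\zj$ computes the least $t_n$ such that $(n,t_n)$ is $j$-true. Let $\psi(n):=\Phi(n,t_n)$, so $\Phi(n)-\delta_j\leq\psi(n)\leq\Phi(n)$.

Enumerate $(0,t_0)$ in $S_j$. Then for $m=1,2,\dots$ enumerate $(m,t_m)$ in $S_j$ if $\psi(m)<\psi(n)-\delta_j$, where $n$ is the level of the last pair enumerated. The sets $S_j$ are uniformly $\zj$-c.e.\ and $|S_j|\leq 2^{j+1}+1$. If $n$ is the largest level $\leq m$ in $S_j$ then
\[
\Phi(n)\leq\psi(n)+\delta_j\leq\psi(m)+2\delta_j\leq\Phi(m)+2\delta_j.
\]
By \eqref{eq:coding} each $x\in S_j$ has $K'(x)\leq j+2\log j+O(1)$. Since $2t-8\log t$ is increasing for $t\geq 6$, the hypothesis on $w$ gives a constant $c$ with
\[
S_j\subseteq V_j:=\{x: K^w(x)\leq 2j-4\log j+c\}.
\]
These sets are as required.
\end{proof}

{\bf Checkpoints.}
Fix a large $j_0\geq 7$, to be specified at the end. All constants implicit in $O(\cdot)$ will be independent of $j_0$. Also fix a $j_0$-true pair $(n_*,t_*)$ with $\Phi(n_*)\leq\inf_n\Phi(n)+\delta_{j_0}$. These finitely many numbers are built into $g$.

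The {\em checkpoints} are the numbers $m\geq m_0:=\max\{n_*,j_0+1\}$. For $j_0<j\leq m$, a pair is {\em $j$-active at $(m,s)$} if it has level $\leq m$, has appeared in $V_j$ by stage $s$, and is $j$-valid at $s$.

Let $s_m$ be the least stage $s$, larger than $t_*$ and than the stages of earlier checkpoints, such that:
\begin{enumerate}[(a)]
\item $\Ex\varphi_s(m)>0.998$
\item $\Phi(n_*,s)\leq\Phi(m,s)+3\delta_{j_0}$
\item for each $j$ with $j_0<j\leq m$ some pair is $j$-active at $(m,s)$, and the largest level $n$ of such a pair satisfies $\Phi(n,s)\leq\Phi(m,s)+3\delta_j$.
\end{enumerate}
All large $s$ meet these conditions. For (a) use Lemma \ref{lem:basic}(i), and for (b) the choice of $n_*$. For (c), the pair $(n',t')$ given by Lemma \ref{lem:cert} is $j$-active for all large $s$. So $n\geq n'$ and
\[
\Phi(n,s)\leq\Phi(n')\leq\Phi(m)+2\delta_j\leq\Phi(m,s)+3\delta_j
\]
for large $s$. Hence $(s_m)$ is $w$-computable. It does not depend on $T$.

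Let $L_j(m)$ be the level $n$ in (c) at stage $s_m$, and also set
\[
L_{j_0}(m):=n_*,\qquad L_{m+1}(m):=m.
\]
So $L_j(m)\leq m$ is defined for $j_0\leq j\leq m+1$.

From now on the subscripts of $\FF,A,B,p,\varphi$ refer to checkpoints. For example $p_m$ stands for $p_{s_m}$. We write $\gamma_m$ for $\gamma_{s_m}(m)$. By (b), (c) and the monotonicity of the second summand of $\Phi$,
\begin{equation}\label{eq:adequate}
\Ex\big[\varphi_m(L_j(m))-\varphi_m(m)\big]\leq 3\delta_j\qquad\text{for } j_0\leq j\leq m.
\end{equation}

{\bf Guesses.}
Let $\theta_j:=j^2\delta_j$. Depending on $T\restr_{s_m}$, a checkpoint $m$ is
\begin{itemize}
\item {\em clear} if $p_m(\gamma_m)\geq 3/4$
\item {\em accepted} if $p_m(\gamma_m)\geq 9/10$ and $\varphi_m(L_j(m))-\varphi_m(m)\leq\theta_j$ for all $j$ with $j_0\leq j\leq m$
\item a {\em conflict} if it is clear and $\gamma_{m'}\not\preceq\gamma_m$ for some accepted $m'<m$.
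\end{itemize}
Let $\rho$ be the first conflict, with $\rho=\infty$ if there is none. This is a stopping time. The guesses at the accepted checkpoints before $\rho$ are nested, and we let $g(T)$ be their limit when it is infinite. Clearly $g$ is partial $w$-computable.

Let $C_m$ be the event that $A_m$ and $B_m$ both extend $\gamma_m$.

\begin{lem}\label{lem:accept}
With probability at least $0.97-O(1/j_0)$ there are infinitely many accepted $m$ for which $C_m$ holds.
\end{lem}
\begin{proof}
By (a) and Lemma \ref{lem:basic}(ii) we have $\Ex[1-p_m(\gamma_m)]<0.002$. So $p_m(\gamma_m)<9/10$ has probability at most $0.02$, and $C_m$ fails with probability at most $0.004$. By \eqref{eq:adequate} and Markov's inequality, the remaining conditions for acceptance fail with total probability at most $3\sum_{j\geq j_0}j^{-2}$. So each $m$ has the stated property with probability at least $0.97-O(1/j_0)$. The reverse Fatou lemma completes the proof.
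\end{proof}

\subsection{The probability of a conflict}\label{sec:conf}
It remains to show that $\Pb(\rho<\infty)=O(1/j_0)$.

{\bf Epochs.}
For each $j\geq j_0$ we split the checkpoints at which $L_j$ is defined into intervals, called {\em $j$-epochs}.
\begin{itemize}
\item There is one $j_0$-epoch, which contains all checkpoints.
\item For $j>j_0$, the checkpoints $m\geq j$ are split into the maximal intervals on which the set of pairs that are $j$-active at $(m,s_m)$ is constant.
\item If $j-1$ is a checkpoint then $\{j-1\}$ is an additional $j$-epoch.
\end{itemize}
Each pair is $j$-active on an interval of checkpoints. So there are at most $2|V_j|+2=O(4^j/j^4)$ many $j$-epochs. They do not depend on $T$.

On a $j$-epoch $I$ with least element $i$, the function $L_j$ has a constant value $n$, the {\em level} of $I$, and
\begin{equation}\label{eq:stable}
\Phi(n,s_m)-\Phi(n,s_i)\leq\delta_j^4\qquad\text{for all } m\in I.
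\end{equation}
This is trivial for singletons. Otherwise it holds because a single pair of level $n$ is $j$-valid throughout $I$.

Say that a run is {\em unstable in $I$} if for some $m\in I$ one of the following holds:
\begin{enumerate}[(U1)]
\item $|A_i|<n\leq|A_m|$ or $|B_i|<n\leq|B_m|$
\item $|p_m(u)-p_i(u)|>\delta_j$ for some string $u$ of length $n$.
\end{enumerate}
A run is {\em stable} if there is no epoch in which it is unstable.

\begin{lem}\label{lem:stable}
The probability that a run is not stable is $O(1/j_0)$.
\end{lem}
\begin{proof}
Fix a $j$-epoch $I$ as above. By \eqref{eq:stable}, each of the two summands of $\Phi$ increases by at most $\delta_j^4$ along $I$. So (U1) has probability at most $2\delta_j^4$.

For (U2) fix $i'\in I$. Let $\tau$ be the first $m\in[i,i']$ that satisfies (U2), or $i'$ if there is none. Since $p_m(u)$ and $p_m(u)^2$ are submartingales, optional stopping gives
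\[
\Ex[p_\tau(u)\mid\FF_i]\geq p_i(u)\quad\text{and}\quad\Ex\,p_\tau(u)^2\leq\Ex\,p_{i'}(u)^2.
\]
The first inequality implies $\Ex[p_\tau(u)p_i(u)]\geq\Ex\,p_i(u)^2$. Therefore
\[
\Ex\sum_{|u|=n}\big(p_\tau(u)-p_i(u)\big)^2\leq\Ex\varphi_{i'}(n)-\Ex\varphi_i(n)\leq\delta_j^4.
\]
By Markov's inequality, (U2) holds for some $m\in[i,i']$ with probability at most $\delta_j^2$. As $i'$ is arbitrary, the run is unstable in $I$ with probability at most $3\delta_j^2$. The sum over all epochs is $O(\sum_{j\geq j_0}j^{-4})$.
\end{proof}

{\bf Coincidences.}
For $j>j_0$, a {\em $j$-piece} is a finite nonempty intersection $J$ of a $j$-epoch with a $(j-1)$-epoch. Since epochs are intervals, there are $O(4^j/j^4)$ many $j$-pieces.

Let $d:=\max J$, and let $n,n^-$ be the levels of the $j$-epoch and the $(j-1)$-epoch respectively. If $J$ contains an accepted checkpoint, let $v$ be the guess at the last one and set
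\[
u:=v\restr_n,\qquad u^-:=v\restr_{n^-}.
\]
These strings are determined by $\FF_d$. We say that a run has a {\em coincidence at $J$} if they are defined and:
\begin{enumerate}[(C1)]
\item $\rho>d$, \ $u^-\prec u$, \ $p_d(u^-)\geq 7/8$ \ and \ $p_d(u^-)-p_d(u)\leq 5\theta_{j-1}$
\item $A_d$ and $B_d$ both extend $u^-$, one of them does not extend $u$, and the other does not extend $v$.
\end{enumerate}
The next lemma is the only step of the error bound that uses the independence of the parties. It is the source of the factor 2.

\begin{lem}\label{lem:coin}
A coincidence at a given $j$-piece has probability $O(j^2 4^{-j})$.
\end{lem}
\begin{proof}
Let $\Delta:=\varphi_d(n^-)-\varphi_d(d)\geq 0$. Since $j_0\leq j-1\leq d$, \eqref{eq:adequate} gives $\Ex\Delta\leq 3\delta_{j-1}$. The event (C1) belongs to $\FF_d$, and we claim that it implies
\begin{equation}\label{eq:delta}
p_d(u^-)-p_d(v)\leq 10\Delta.
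\end{equation}
By Lemma \ref{lem:basic}(iv) we have $\Delta\geq p_d(u^-)\big(p_d(u^-)-p_d(\gamma_d)\big)$. There are two cases.
\begin{itemize}
\item If $d$ is clear then $v\preceq\gamma_d$, since $\rho>d$. So $p_d(\gamma_d)\leq p_d(v)$ and $\Delta\geq\frac78(p_d(u^-)-p_d(v))$.
\item If $d$ is not clear then $\Delta\geq\frac78(\frac78-\frac34)>\frac1{10}$.
\end{itemize}
In both cases \eqref{eq:delta} follows.

Now condition on an atom of $\FF_d$ on which (C1) holds. By Lemma \ref{lem:basic}(v), a given party has printed
\begin{itemize}
\item $u^-$ but not $u$, with probability at most $10\theta_{j-1}$
\item $u^-$ but not $v$, with probability at most $20\Delta$.
\end{itemize}
By \eqref{eq:indep} the conditional probability of (C2) is at most $400\,\theta_{j-1}\Delta$. So a coincidence has probability at most $1200\,\theta_{j-1}\delta_{j-1}$.
\end{proof}

\begin{lem}\label{lem:trace}
A stable run with $\rho<\infty$ in which $C_\rho$ holds has a coincidence at some piece.
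\end{lem}
\begin{proof}
Let $m$ be the last accepted checkpoint before $\rho$, and let $v:=\gamma_m$. All earlier accepted guesses are prefixes of $v$, so $v\not\preceq\gamma_\rho$. Since $|v|<|\gamma_\rho|$ these strings are incomparable. By $C_\rho$ both parties print $\gamma_\rho$, so
\begin{equation}\label{eq:never}
\text{neither party ever prints $v$.}
\end{equation}
For $j_0\leq j\leq m+1$ let $u_j:=v\restr_{L_j(m)}$, so that $u_{m+1}=v$. By \eqref{eq:never} there is a least $j$ such that $A_m,B_m$ do not both extend $u_j$. By symmetry assume $u_j\not\preceq B_m$. Let $I$ be the $j$-epoch that contains $m$, and $n=|u_j|$ its level.

Either $|B_m|\geq n$ and $B_m$ is incomparable with $u_j$, or $|B_m|<n$. In the second case, as (U1) fails, Bob's output has length $<n$ throughout $I$. In both cases
\begin{equation}\label{eq:bob}
u_j\not\preceq B_{m'}\qquad\text{for all } m'\in I.
\end{equation}

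We claim that $\rho\notin I$. Otherwise the failure of (U2) gives
\[
p_\rho(u_j)\geq p_m(u_j)-2\delta_j\geq 9/10-2\delta_j>1/4.
\]
Since $\rho$ is clear we also have $p_\rho(\gamma_\rho\restr_n)\geq 3/4$. So $u_j=\gamma_\rho\restr_n\preceq B_\rho$, contrary to \eqref{eq:bob}.

It follows that $j>j_0$ and that all members of $I$ are less than $\rho$. Let $J$ be the $j$-piece that contains $m$, and $d:=\max J<\rho$. Then $m$ is the last accepted checkpoint in $J$. So the strings $v,u,u^-$ associated with $J$ are $v,u_j,u_{j-1}$.

By the minimality of $j$, both $A_m$ and $B_m$ extend $u^-$. With \eqref{eq:bob} and \eqref{eq:never} this gives (C2). It also gives $u^-\prec u$, since these are prefixes of $v$ and $B_m$ extends only the first.

Since $m$ is accepted and $j_0\leq j-1\leq m$, Lemma \ref{lem:basic}(iv) gives
\[
p_m(u^-)-p_m(u)\leq p_m(u^-)-p_m(v)\leq 2\theta_{j-1}.
\]
The checkpoints $m,d$ share their $j$-epoch and their $(j-1)$-epoch, and (U2) fails in both. Hence
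\begin{align*}
p_d(u^-)&\geq 9/10-2\delta_{j-1}\geq 7/8\\
p_d(u^-)-p_d(u)&\leq 2\theta_{j-1}+2\delta_{j-1}+2\delta_j\leq 5\theta_{j-1}
\end{align*}
where the first line uses $j_0\geq 7$. So (C1) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:attack}]
The event $\rho=m$ belongs to $\FF_m$ and implies that $m$ is clear. By Lemma \ref{lem:basic}(iii), given this event, $C_m$ has probability at least $1/2$. So by Lemmas \ref{lem:stable}, \ref{lem:coin} and \ref{lem:trace},
\[
\Pb(\rho<\infty)\leq 2\,\Pb(\rho<\infty\wedge C_\rho)\leq O(1/j_0)+\sum_{j>j_0}O(4^j/j^4)\cdot O(j^2 4^{-j})=O(1/j_0).
\]
By Lemma \ref{lem:accept} we can choose $j_0$ so that, with probability at least $0.8$, there is no conflict and $C_m$ holds for infinitely many accepted $m$. In such a run $g(T)$ is defined, and both parties print arbitrarily long prefixes of it. So the run is successful and $g(T)=\kappa$. This proves \eqref{eq:goal}.
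\end{proof}

\section{Inversions of one-way functions}\label{sec:inv}
In \S\ref{sec:sep} we show that breaking all protocols is strictly easier than inverting all one-way injections. In \S\ref{sec:complete} we determine the oracles that invert all one-way functions.

\subsection{One-way injections without key agreement}\label{sec:sep}
If a single party holds the tickets, the argument of \S\ref{sec:con} gives an injection.

\begin{prop}\label{prop:inj}
There is a partial computable random-preserving injection $F$ with positive domain, which is one-way relative to each $w$ such that $K^w-K'$ is unbounded above.
\end{prop}
\begin{proof}
Take $c=1$ in Lemma \ref{lem:tickets}. Let $\lambda$ be the product measure in which bit $n$ is 1 with probability $2^{-\ell(n)}$. The map $h(y)(i):=y(n_i)$ carries $\lambda$ to a product measure $\lambda'$. Both measures are computable, and by Lemma \ref{lem:tickets}(iii) they have no atoms. The $\Pi^0_2$ class
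\[
P:=\{y:\ \forall n\ (y(n)=1\to n\in R)\}
\]
has $\lambda(P)\geq 1/2$, and $h$ is injective on $P$.

We pass to the uniform measure by arithmetic coding. Assign to the strings $\sigma$, in lexicographic order, nested subintervals of $[0,1]$ of length $\lambda(\dbra{\sigma})$. Their endpoints are dyadic. If $0.x$ is not dyadic, let $\Gamma(x)$ be the real whose prefixes are the strings whose intervals contain $0.x$. Then $\Gamma$ is a partial computable injection that carries $\mu$ to $\lambda$, and its inverse is partial computable. Define $\Gamma'$ in the same way from $\lambda'$.

The partial computable map $(\Gamma')^{-1}\circ h\circ\Gamma$ is defined almost everywhere and preserves $\mu$. So it pulls Martin-L\"of tests back to Martin-L\"of tests and is random-preserving. Let $F$ be its restriction to the $\Pi^0_2$ class $\Gamma^{-1}(P)$. Then $F$ is injective and its domain has measure $\lambda(P)$.

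Suppose that $g$ is a partial $w$-computable randomized inversion of $F$. For uniform $y$, the real $z:=\Gamma'(y)$ has distribution $\lambda'$. If $F(g(y,r))=y$ then $\Gamma(g(y,r))$ is the unique member of $P$ that $h$ maps to $z$. This is the real $k(z)$ of Lemma \ref{lem:predict}, where $Z_i$ is the event $z(i)=1$. Since $y$ is uniformly computable from $z$, that lemma gives $K^w\leq K'+O(1)$.
\end{proof}

The condition $K^w\leq K'+O(1)$ is equivalent to $\zj\leq_{LR}w$ by \cite{KMS12}. By \cite[Theorem 5.3]{BZ25} no partial computable injection is one-way relative to such $w$. So this condition characterizes the oracles that invert all one-way injections. In particular $F$ is one-way, by the proof of Corollary \ref{cor:high}.

We now need an oracle between the two thresholds. We build a set that is almost low for $K$ and apply pseudo-jump inversion, which is a standard way of turning lowness into highness \cite{Nies09}. Sets that are low for $K$ up to a small error were constructed by \citet{HW12} and \citet{Herbert13}. We prove the uniform version that we need.

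\begin{lem}\label{lem:low}
There is a set $D^z$, c.e.\ in $z$ uniformly in $z$, such that for each $z$ and $y:=z\oplus D^z$:
\begin{enumerate}[(i)]
\item $K^z-K^y$ is unbounded above
\item $K^z\leq K^y+5\log K^y+O(1)$.
\end{enumerate}
\end{lem}
\begin{proof}
We suppress $z$, in which the construction is uniform. Let $K_s$ be the standard approximation to $K$. A {\em $j$-computation at stage $s$} is a computation of $U^{D_s}$ on a program of length $j<s$ that halts within $s$ steps, with use $<s$. It is {\em destroyed} if a number below its use enters $D$, and {\em final} if this never happens. There are at most $2^j$ final $j$-computations. For $e,j\geq 1$ let
\[
l_e:=4^e,\qquad h(e,j):=\lfloor j^2\,2^{j+e-l_e}\rfloor.
\]
Strategy $e$ makes {\em attempts} $(x,u)$, where $x$ is a string and $u$ is a number.

{\em Construction.}
At stage $s$, find the least $e$ whose current attempt $(x,u)$ satisfies $K_s(x)\leq l_e+e$. If there is one, strategy $e$ {\em acts}:
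\begin{itemize}
\item if for each $j$ at most $h(e,j)$ current $j$-computations have use $>u$, it enumerates $u$ in $D$
\item otherwise it {\em abandons} the attempt, {\em citing} some $j$ for which this fails.
\end{itemize}
In either case the current attempts of all strategies $e'\geq e$ end.

Next each strategy $e\leq s$ that has no attempt starts one, in increasing order of $e$. It picks a new string $x$, and a number $u$ larger than $s$ and all numbers picked before. It also issues the request $(x,l_e)$. We call the request {\em lasting} if $D\restr_{u+1}$ never changes afterwards.

{\em Verification.}
Each action of strategy $e$ uses a different $x$ with $K(x)\leq l_e+e$. So it acts at most $2^{l_e+e+1}$ times. Hence it has a last attempt $(x,u)$, whose request is lasting, and $K(x)>l_e+e$.

The lasting requests form a $D$-c.e.\ list. By the coding theorem, (i) follows if their weight is finite. The lasting requests of strategy $e$ come from
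\begin{itemize}
\item its last attempt
\item attempts ended by some $e'<e$, of which there are at most $2^{l_{e-1}+e+1}$ for $e>1$ and none for $e=1$
\item abandoned attempts.
\end{itemize}
The first two kinds have finite total weight over all $e$.

Suppose that $(x,u)$ is abandoned at stage $s$ citing $j$, and that its request is lasting. At this stage the strategies $e'<e$ hold numbers below $u$, and these never enter $D$. Every other number that enters $D$ later exceeds $s$. So more than $h(e,j)$ final $j$-computations have use in $(u,s]$. These intervals are disjoint for different attempts of strategy $e$. The number of such attempts is therefore at most
\[
\sum_{j\geq 1}\frac{2^j}{h(e,j)+1}\leq\sum_{j\geq 1}\frac{2^{l_e-e}}{j^2}\leq 2^{l_e-e+1}.
\]
Their weight is at most $2^{1-e}$, which proves (i).

For (ii), strategy $e$ destroys at most $2^{l_e+e+1}h(e,j)\leq 2\cdot 4^e j^2 2^j$ many $j$-computations. It destroys none unless $h(e,j)\geq 1$, which requires $4^e=O(j)$. So only $O(j^3 2^j)$ many $j$-computations ever appear. Their outputs form uniformly c.e.\ sets, and the $j$th set contains each $x$ with $K^D(x)=j$. Now (ii) follows from \eqref{eq:coding}.
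\end{proof}

\begin{thm}\label{thm:sep}
There is a c.e.\ set $w$ that breaks every protocol, while the injection $F$ of Proposition \ref{prop:inj} is one-way relative to $w$.
\end{thm}
\begin{proof}
By pseudo-jump inversion choose a c.e.\ set $w$ with $w\oplus D^w\equiv_T\zj$. Then $K^{w\oplus D^w}$ and $K'$ differ by $O(1)$. By Lemma \ref{lem:low}, $K^w-K'$ is unbounded above and
\[
K^w\leq K'+5\log K'+O(1)\leq 2K'-8\log K'+O(1).
\]
Apply Proposition \ref{prop:inj} and Theorem \ref{thm:attack}.
\end{proof}

So no protocol, however it is built, is secure against every oracle that fails to invert $F$.

\subsection{Inversions of partial functions}\label{sec:complete}
The $\emptyset''$ bound of \cite[\S 2.3]{BWZ24} comes from two jumps, one to pass to a closed subset of the domain and one to find preimages in it. With a random oracle the first jump can be avoided. We replace the graph of the function by a measure, which we choose to be low.

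\begin{thm}\label{thm:complete}
Every partial computable random-preserving $f$ with positive domain has a partial $\zj$-computable randomized inversion.
\end{thm}
\begin{proof}
Choose $\sigma_0$ such that $\mu_0(\dom(f))>3/4$, where $\mu_0$ is $\mu$ conditioned on $\dbra{\sigma_0}$. For each $m$ compute $t_m$ such that
\[
D_m:=\{x: |\hat f(x\restr_{t_m})|\geq m\}
\]
has $\mu_0(D_m)>3/4$. The sets
\[
E_m:=\{(x,y):\ y\restr_m\preceq\hat f(x\restr_{t_m})\}
\]
are uniformly computable and clopen. If $(x,y)\in E_m$ for infinitely many $m$ then $f(x)=y$.

For rational $q>0$ let $\mathcal{C}_q$ be the class of Borel probability measures $\nu$ on $\twome\times\twome$ such that
\begin{itemize}
\item the second marginal of $\nu$ is $\mu$
\item $\nu(E_m)\geq q$ for all $m$.
\end{itemize}
By the reverse Fatou lemma, each $\nu\in\mathcal{C}_q$ gives measure at least $q$ to the graph of $f$.

{\em Some $\mathcal{C}_q$ is nonempty.}
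Let $\nu_0$ be the image of $\mu_0$, restricted to $\dom(f)$, under $x\mapsto(x,f(x))$. Then $\nu_0(E_m)=\mu_0(D_m\cap\dom(f))>1/2$.

For each null class there is $z$ such that the class has no $z$-random member. By the Miller--Yu theorem $f$ preserves $z$-randomness, so preimages of null classes are null. Hence the second marginal of $\nu_0$ has a density $\psi$ with respect to $\mu$.

Choose an integer $c\geq 1$ with $\nu_0(\{(x,y):\psi(y)>c\})<1/4$. Restrict $\nu_0$ to $\psi(y)\leq c$ and divide by $c$. The resulting measure has second marginal at most $\mu$, and gives each $E_m$ mass at least $q:=1/(4c)$. Adding the missing mass on $\{0^\omega\}\times\twome$ produces a member of $\mathcal{C}_q$.

{\em A low member.}
Code a measure by binary expansions of its values on the sets $\dbra{\sigma}\times\dbra{\tau}$. Additivity and membership in $\mathcal{C}_q$ amount to a computable list of non-strict linear inequalities between these values. So the codes form a nonempty $\Pi^0_1$ class. By the low basis theorem, some $\nu\in\mathcal{C}_q$ is computable from an oracle $z$ with $z'\equiv_T\zj$.

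{\em Sampling.}
Let $\nu_y$ be the conditional distribution of $x$ given $y$ under $\nu$. For each $\sigma$,
\[
M^\sigma_n(y):=2^n\,\nu\big(\dbra{\sigma}\times\dbra{y\restr_n}\big)
\]
is a martingale with values in $[0,1]$, which converges in $L^2(\mu)$ to the function $M^\sigma(y):=\nu_y(\dbra{\sigma})$. Moreover
\[
\|M^\sigma-M^\sigma_n\|_2^2=\sup_k\|M^\sigma_k\|_2^2-\|M^\sigma_n\|_2^2.
\]
The supremum is $z'$-computable uniformly in $\sigma$. So by Chebyshev's inequality $\zj$ computes numbers $n(\sigma,k)$ such that, outside a class of $y$ of measure less than $q/2$,
\[
\big|M^\sigma_{n(\sigma,k)}(y)-\nu_y(\dbra{\sigma})\big|\leq 2^{-k}\qquad\text{for all }\sigma,k.
\]
For these $y$ a single procedure computes $\nu_y$ from $y\oplus\zj$. Assign nested intervals of lengths $\nu_y(\dbra{\sigma})$ to the strings $\sigma$, in lexicographic order. Let $g(y,r)$ be the real such that $0.r$ is interior to the interval of each of its prefixes. For each of these $y$, the real $g(y,r)$ is defined for almost all $r$ and has distribution $\nu_y$.

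So $g$ is partial $\zj$-computable, and $f(g(y,r))=y$ holds with probability at least $q-q/2>0$.
\end{proof}

Complete one-way functions are known in computational complexity \cite{Levin03}. Theorem \ref{thm:complete} shows that the shuffle of \cite{BZ24} plays this role on the reals.

\begin{coro}
The following are equivalent for each $w$:
\begin{enumerate}[(i)]
\item no function is one-way relative to $w$
\item the shuffle of \cite[\S 3.2]{BZ24} is not one-way relative to $w$
\item $w\geqT\zj$.
\end{enumerate}
\end{coro}
\begin{proof}
Clause (i) implies (ii), which implies (iii) by \cite[\S 3.2]{BZ24}. Theorem \ref{thm:complete} shows that (iii) implies (i).
\end{proof}

\section{Conclusion}\label{sec:end}
Key agreement and public-key encryption exist on the reals without unproven assumptions. The oracles that defeat one-way functions, one-way injections and key agreement form three strictly increasing classes. The first two differ because some incomplete oracles satisfy $\zj\leq_{LR}w$ \cite{CGM06}, and the last two differ by Theorem \ref{thm:sep}.

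Two problems remain. The first is to close the logarithmic gap between Theorems \ref{thm:ka} and \ref{thm:attack}. We do not know whether $K^w\leq 2K'+O(1)$ suffices to break every protocol.

The second concerns timing. Our attack computes conditional probabilities given the transcript, so it relies on the totality of the message maps. If these may be partial, a party can delay a message without the eavesdropper noticing, as Bob does in the encryption scheme of \S\ref{sec:con}. Theorem \ref{thm:ka} still provides a secure protocol in this model, but we do not know whether the threshold remains $2K'$.

\end{document}
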